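# A short proof that block-transitive codes attain the Tsfasman–Vlăduţ–Zink bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chara, Podestá and Toledano proved that block-transitive codes of certain explicit lengths attain the Tsfasman–Vlăduţ–Zink bound over $\mathbb F_{q^2}$. We give a short proof that quotes no result about towers or modular curves. It also allows more lengths and removes the error term from their dimension bound. The main observation is that, near a branch point, all iterated solutions of the Garcia–Stichtenoth equation lie in one explicit $\mathbb F_q$-vector space of Laurent series.

## 1. Introduction

A linear code of length $n=rm$ is *$r$-block-transitive* if its coordinates fall into $r$ blocks of size $m$, and some group of coordinate permutations preserves the code, preserves each block, and is transitive on each block. We write $k$ for the dimension and $d$ for the minimum distance. Over $\mathbb F_{q^2}$, the Tsfasman–Vlăduţ–Zink (TVZ) bound [TVZ] is rate $1-\delta-\frac1{q-1}$ at relative distance $\delta$.

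**Theorem 1.** *Let $q$ and $m$ be powers of a prime $p$, let $r=q^2-q$, and let $0<\delta<1$. There is an $r$-block-transitive algebraic geometry code over $\mathbb F_{q^2}$ with*
$$
n=rm,\qquad d\ge\delta n,\qquad k>(1-\delta)n-qm=\Bigl(1-\delta-\frac1{q-1}\Bigr)n .
$$

### Previous results

Stichtenoth [St06] proved that transitive codes attain the TVZ bound. His lengths contain an undetermined power of $p$.

The main theorem of Chara, Podestá and Toledano [CPT, Theorem 5.1] has exact lengths. For $q>2$, $0<\delta<1-q^{-2}$ and $i\ge1$, it gives $r$-block-transitive codes with
$$
n_i=rm_i,\qquad d_i\ge\delta n_i,\qquad k_i\ge(1-\delta)n_i-(q+q^{-i})m_i .
$$
For odd $q$, one has $m_i=q^{2i-1}$ if $i\le2$ and $m_i=q^{3i-3}$ if $i\ge3$. For even $q$, these numbers are divided by $q^{\lfloor i/2\rfloor}$. Every $m_i$ is a power of $p$, so Theorem 1 contains this result.

The simplest earlier proof I know uses the tower of [GS96] and has four stages.

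1. The wild ramification of the tower is bounded. This uses a lemma on composita of Artin–Schreier extensions and an induction through the pyramid of fields $\mathbb F_{q^2}(x_i,\dots,x_j)$; see [GS05] or [St09, §7.4].
2. A second induction, over conjugate fields, carries the bound to the Galois closure [St06, GS07].
3. An invariant divisor of relatively small degree is constructed [St06, CPT].
4. The lengths come from Bassa and Beelen's computation of the degrees of the Galois closures [BB11]. This rests on Elkies's identification of the tower with Drinfeld modular curves [E01].

Zaytsev [Z] replaces the first two stages, for odd $q$, by a direct induction that distinguishes nine types of generator.

### What is new

We replace stages 1 and 2 by Lemma 3, which uses one partial fraction identity twice. It treats all levels, all conjugates and all branch points at once.

Stages 3 and 4 disappear. The loss from rounding to an invariant divisor is cancelled by a negative term in the genus formula. The exact lengths follow because a $p$-group has quotients of every order dividing its own.

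The recursion and its split places are due to Garcia and Stichtenoth [GS96]. Calculation modulo regular functions appears in [GS96] and [Z]. The description of weak ramification by translations, used in Lemma 4, is known; compare [KK, Appendix]. The codes are Goppa's, with an invariant divisor as in [St06].

Section 2 is the entire proof of Theorem 1. Besides Galois theory and basic facts about places, it uses only Hensel's lemma, Hilbert's different formula, transitivity of the different, the Hurwitz formula and Riemann's inequality [Se, St09]. Sections 3 and 4 are complements, covering the tame companion theorem and the general criterion of [CPT]. We do not discuss the class field tower constructions of [CPT], which do not reach the TVZ bound.

## 2. Proof of Theorem 1

Let $\overline{\mathbb F}$ be an algebraic closure of $\mathbb F_p$, and put $K=\mathbb F_{q^2}(x)$. The map $\wp(z)=z^q-z$ is $\mathbb F_q$-linear with kernel $\mathbb F_q$. Since $\wp'=-1$, we have
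$$
\frac1{\wp(z)}=-\sum_{a\in\mathbb F_q}\frac1{z-a}. \tag{1}
$$

### 2.1 A Galois extension of degree $m$

For $z\notin\mathbb F_q$, call $y$ a *successor* of $z$ if
$$
\wp(y)=\frac1{\wp(1/z)}. \tag{2}
$$
This is the equation of [GS96] after scaling both variables. In an algebraically closed field, the successors of $z$ form a coset of $\mathbb F_q$, and none lies in $\mathbb F_q$.

Let $E_j$ be the field generated over $K$ by all elements reached from $x$ in at most $j$ successor steps. These form a finite set of separable elements that is stable under conjugation, so $E_j/K$ is finite and Galois.

Adjoining one successor gives a Galois extension whose group embeds in $(\mathbb F_q,+)$. Hence $\operatorname{Gal}(E_j/K)$ is a $p$-group. If a valuation satisfies $v(z)<0$, then (2) gives $v(y)=v(z)/q$. So the pole of $x$ has ramification index at least $q^j$ in $E_j$, and $[E_j:K]\ge q^j$.

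Choose $j$ with $q^j\ge m$. A finite $p$-group has a normal subgroup of every index dividing its order. We may therefore fix a field
$$
E\subseteq E_j\quad\text{that is Galois of degree } m\text{ over }K.
$$

We study $E$ through the following immediate consequence of its definition.

> $(*)$ Let $L\supseteq K$ be a field. Suppose a set $Z\subseteq L\setminus\mathbb F_q$ contains $x$ and contains all $q$ successors of each of its elements. Then $E$ embeds in $L$ over $K$.

Since $E/K$ is Galois, one place of $E$ determines the splitting and ramification of the place below it. Ramification indices and different exponents may be computed after extending constants to $\overline{\mathbb F}$.

### 2.2 The unramified places

**Lemma 2.** *Let $\kappa$ be $\mathbb F_{q^2}$ or $\overline{\mathbb F}$, and let $\alpha\in\kappa\setminus\mathbb F_q$. Then $E$ embeds in $\kappa((x-\alpha))$ over $K$.*

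*Proof.* We first check that all successors of an element of $\kappa\setminus\mathbb F_q$ lie in $\kappa\setminus\mathbb F_q$. This is clear for $\overline{\mathbb F}$. For $\mathbb F_{q^2}$, note that $c\in\mathbb F_{q^2}$ if and only if $w=\wp(c)$ satisfies $w^q=-w$. This condition is preserved by $w\mapsto1/w$, so the claim follows from (2).

Now let $Z$ be the set of series in $\kappa[[x-\alpha]]$ whose constant term is not in $\mathbb F_q$. For $z\in Z$, Hensel's lemma lifts the $q$ successors of its constant term to $q$ successors of $z$ in $Z$. Apply $(*)$. ∎

Thus the $r$ places $x=\alpha$ with $\alpha\in\mathbb F_{q^2}\setminus\mathbb F_q$ split completely in $E$. In particular, $\mathbb F_{q^2}$ is the full constant field of $E$. Also, $E/K$ is unramified outside the set $S=\mathbb F_q\cup\{\infty\}$.

### 2.3 The remaining places

Fix $P\in S$. Put $t_0=x$ if $P=\infty$, and $t_0=1/(x-P)$ otherwise. Extend $t_0$ to a sequence $(t_i)_{i\in\mathbb Z}$ with
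$$
\wp(t_{i+1})=t_i .
$$
The fields $L_i=\overline{\mathbb F}((1/t_i))$ form an increasing chain, and $L_0$ is the completion of $\overline{\mathbb F}(x)$ at $P$. Let $L=\bigcup_iL_i$, with valuation ring $\mathcal O=\bigcup_i\overline{\mathbb F}[[1/t_i]]$.

**Lemma 3.** *The field $E$ embeds over $K$ in some $L_i$ with $i\ge0$.*

*Proof.* Consider the $\mathbb F_q$-vector space
$$
V=\mathcal O+\operatorname{span}_{\mathbb F_q}\{t_i:i\in\mathbb Z\}\subseteq L .
$$
Hensel's lemma gives $\wp(\mathcal O)=\mathcal O$, and $\wp$ shifts the $t_i$. Hence $\wp(V)=V$. Since $\mathbb F_q\subseteq V$, for each $w\in V$ all $q$ solutions of $\wp(y)=w$ lie in $V$.

Let
$$
Z=\Bigl\{z\in V\setminus\mathbb F_q:\ \frac1{z-a}\in V\text{ for all }a\in\mathbb F_q\Bigr\}.
$$
One of the functions $x$ and $1/(x-a)$, $a\in\mathbb F_q$, is $t_0$, and the others lie in $\mathcal O$. So $x\in Z$.

Let $y$ be a successor of $z\in Z$. By (2), and by (1) applied to $1/z$,
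$$
\wp(y)=-\sum_{a\in\mathbb F_q}\frac z{1-az}.
$$
The term with $a=0$ is $z$. Each other term is an $\mathbb F_q$-linear combination of $1$ and $1/(z-a^{-1})$. Thus $\wp(y)\in V$, and so $y\in V$.

Next, by (1) applied to $y$, and by (2),
$$
\sum_{a\in\mathbb F_q}\frac1{y-a}=-\wp(1/z)\in V .
$$
The elements $y-a$ differ by nonzero constants, so at most one of them has positive valuation. Hence all terms of this sum, with at most one exception, lie in $\mathcal O\subseteq V$. Since the sum lies in $V$, the remaining term does too. Therefore $y\in Z$.

By $(*)$, $E$ embeds in $L$. Being finite over $K$, it embeds in some $L_i$ with $i\ge 0$. ∎

### 2.4 The genus

Write $\mathfrak d$ for the different exponent.

**Lemma 4.** *Let $t=A(u)$, where $A$ is a separable additive polynomial over $\overline{\mathbb F}$. Put $N_0=\overline{\mathbb F}((1/t))$ and $N=\overline{\mathbb F}((1/u))$. If $N_0\subseteq M\subseteq N$ and $e=[M:N_0]$, then $\mathfrak d(M/N_0)=2(e-1)$.*

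*Proof.* The extension $N/N_0$ is totally ramified of degree $\deg A$. It is Galois, with automorphisms $u\mapsto u+c$ for the roots $c$ of $A$. Each automorphism $\sigma\ne1$ moves the uniformizer $\pi=1/u$ by $-c/(u(u+c))$, which has valuation $2$.

Put $h=[N:M]$. Hilbert's formula $\mathfrak d=\sum_{\sigma\ne1}v(\sigma\pi-\pi)$ gives $\mathfrak d(N/N_0)=2(he-1)$ and $\mathfrak d(N/M)=2(h-1)$. The result follows from transitivity: $\mathfrak d(N/N_0)=\mathfrak d(N/M)+h\,\mathfrak d(M/N_0)$. ∎

Let $e_P$ be the ramification index of $P\in S$ in $E$. By Lemma 3, we may apply Lemma 4 with $u=t_i$, with $A$ the $i$-th iterate of $\wp$, and with $M=L_0E$. So the different exponent above $P$ is $2(e_P-1)$.

Let $B_P$ be the sum of the places of $E$ above $P$, and put $s_P=\deg B_P=m/e_P$. The Hurwitz formula for the genus $g$ of $E$ reads
$$
2g-2=-2m+\sum_{P\in S}2(m-s_P).
$$
Since $|S|=q+1$, this gives
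$$
g-1+\sum_{P\in S}s_P=qm. \tag{3}
$$

### 2.5 The code

Let $Q_1,\dots,Q_n$ be the $n=rm$ rational places above the $r$ split places, grouped into blocks according to the place below. Choose $P\in S$ and put
$$
G=\Bigl\lfloor\frac{(1-\delta)n}{s_P}\Bigr\rfloor B_P,\qquad
C=\bigl\{(f(Q_1),\dots,f(Q_n)):f\in\mathcal L(G)\bigr\},
$$
where $\mathcal L(G)$ is the Riemann–Roch space. The group $\operatorname{Gal}(E/K)$ fixes $G$ and permutes each block transitively. So $C$ is $r$-block-transitive.

A nonzero $f\in\mathcal L(G)$ vanishes at no more than $\deg G\le(1-\delta)n$ of the $Q_i$. Hence evaluation is injective, and Riemann's inequality gives $k\ge\deg G+1-g$. As $\deg G>(1-\delta)n-s_P$, we obtain
$$
d\ge\delta n,\qquad k>(1-\delta)n-(g-1+s_P). \tag{4}
$$
By (3), $g-1+s_P\le qm$. This proves Theorem 1. ∎

**Remark.** The fields $E_j$ are the Galois closures used in [CPT], and the proof applies to $E=E_j$ itself. We do not determine their degrees or Galois groups, because the theorem does not need them.

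## 3. Complement: the tame companion

The derivation of (4) applies to any Galois extension of function fields of degree $m$ with $r$ completely split rational places and one further rational place $P$. We use it again in this section and the next.

**Theorem 5.** *Let $p$ be an odd prime, $r=2(p-1)$, $m$ a power of $2$, and $0<\delta<1$. There is an $r$-block-transitive algebraic geometry code over $\mathbb F_{p^2}$ with*
$$
n=rm,\qquad d\ge\delta n,\qquad k>(1-\delta)n-2m=\Bigl(1-\delta-\frac1{p-1}\Bigr)n.
$$

This contains [CPT, Theorem 5.3], which assumes $p\ge13$, uses particular powers $m_i$ of $2$, and loses a further $2^{-i}m_i$ in the dimension. The recursion and its splitting are due to Garcia, Stichtenoth and Rück [GSR]. The link with isogenies goes back to Elkies [E97].

*Proof.* Now call $y$ a successor of $z$ if $y^2=(z^2+1)/(2z)$. Put $S=\{0,\infty,\pm1,\pm\sqrt{-1}\}$.

Each successor step has degree at most $2$ and halves a negative valuation. As in §2.1, we get a Galois extension $E/\mathbb F_{p^2}(x)$ of degree $m$. It is tame because $p$ is odd.

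An element of $\overline{\mathbb F}\setminus S$ has two distinct successors, both outside $S$. As in Lemma 2, $E$ is unramified outside $S$. The Hurwitz formula gives
$$
g-1=2m-\tfrac12\sum_{P\in S}s_P\le2m-\min_{P\in S}s_P .
$$
By (4) and the argument of Lemma 2, it remains to find a set $\Omega\subseteq\mathbb F_{p^2}\setminus S$ of size $2(p-1)$ that is closed under successors.

For $\lambda\ne0,1$, let $\Lambda_\lambda$ be the elliptic curve $w^2=v(v-1)(v-\lambda)$ over $\overline{\mathbb F}$. It is supersingular when multiplication by $p$ is purely inseparable. This property is invariant under isogeny, and it holds for exactly $(p-1)/2$ values of $\lambda$ [Si, §§V.3–V.4]. Therefore
$$
\Omega=\{\alpha\in\overline{\mathbb F}\setminus S:\ \Lambda_{\alpha^4}\text{ is supersingular}\}
$$
has $2(p-1)$ elements.

*Closure.* Let $\beta$ be a successor of $\alpha\in\Omega$. The genus one curve
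$$
w^2=(u^2-\alpha^2)(u^2-\alpha^{-2})
$$
maps onto $\Lambda_{\alpha^4}$ by $(u,w)\mapsto(\alpha^2u^2,\alpha^3uw)$, so it is supersingular. Its branch points $\pm\alpha^{\pm1}$, suitably ordered, have cross-ratio $(\alpha+\alpha^{-1})^2/4=\beta^4$. So it is isomorphic to $\Lambda_{\beta^4}$, and $\beta\in\Omega$.

*Rationality.* On a supersingular $\Lambda_\lambda$, multiplication by $p$ induces a purely inseparable map of degree $p^2$ on the $v$-line. This map fixes $0,1,\infty,\lambda$, the images of the $2$-torsion points. Hence it is $v\mapsto v^{p^2}$, and $\lambda\in\mathbb F_{p^2}$.

Thus $\alpha^4,\beta^4\in\mathbb F_{p^2}$. The identity $(4\beta^4-2)\alpha^2=\alpha^4+1$ shows that $\alpha^2\in\mathbb F_{p^2}$ or $\alpha^4=-1$, and in the second case also $\alpha^2\in\mathbb F_{p^2}$. This holds for every element of $\Omega$, including $\beta$. Hence $\alpha=(\alpha^2+1)/(2\beta^2)\in\mathbb F_{p^2}$. ∎

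## 4. Complement: the general criterion

In [CPT], both theorems are deduced from a criterion for general towers, Theorem 4.4 there. We did not need it, but it also follows from Lemma 4 and (4).

**Proposition 6.** *Let $F_0\subset F_1\subset\cdots$ be a tower over a finite field of characteristic $p$, with Galois steps. Assume the following.*

- *Either all steps are tame, in which case put $\epsilon=\frac12$, or all steps are $p$-extensions with $\mathfrak d\le2(e-1)$ at every place, in which case put $\epsilon=1$.*
- *The tower is unramified outside $\tau$ rational places of $F_0$, and $r\ge1$ rational places split completely.*
- *Above one of the $\tau$ places, say $P$, every ramification index in every step is at least $\mu>1$.*

*Put $c=g(F_0)-1+\epsilon\tau$, and let $E$ be the Galois closure of $F_j/F_0$, of degree $m$. Then $g(E)-1\le cm$. For each $0<\delta<1$, the field $E$ carries an $r$-block-transitive code with*
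$$
n=rm,\qquad d\ge\delta n,\qquad k>(1-\delta)n-(c+\mu^{-j})m .
$$
*In particular, if $0<c<r$, the Galois closures have limit at least $r/c>1$, and the codes have asymptotic rate at least $1-\delta-c/r$.*

*Proof.* Being completely split, unramified or tame passes to composita, and hence to $E$. Also $s_P\le m\mu^{-j}$. By the Hurwitz formula and (4), it suffices to prove $\mathfrak d=2(e-1)$ for $E/F_0$ in the wild case.

Extend constants to $\overline{\mathbb F}$ and complete, so that the base field is $\overline{\mathbb F}((1/t))$. Refine each completed step into cyclic steps of degree $p$. Each of these has $\mathfrak d\ge2(p-1)$ by Hilbert's formula. The hypothesis and transitivity force equality.

By Artin–Schreier theory, such an extension of a field $\overline{\mathbb F}((1/u))$ is $\overline{\mathbb F}((1/y))$, where $y^p-y=bu$ for a constant $b\ne0$. So each of the finitely many conjugates of $F_j$ lies in a field $\overline{\mathbb F}((1/u_i))$ with $A_i(u_i)=t$, where $A_i$ is separable and additive.

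Over a perfect field, finitely many nonzero additive polynomials $A_i$ have a nonzero common multiple $A=A_i\circ B_i$ with the $B_i$ additive [O]. Take $A$ of least degree. It is separable, since otherwise every $B_i(T)$ would be a polynomial in $T^p$ and the degree could be lowered.

Choose $u$ with $A(u)=t$. Each $u_i-B_i(u)$ is a root of $A_i$, hence a constant. Therefore $E$ embeds in $\overline{\mathbb F}((1/u))$, and Lemma 4 applies. ∎
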